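\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\begin{document}

\title{Corners and Lengths of Hitomezashi Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\emph{Hitomezashi loops} are the closed curves that appear in a traditional style of Japanese embroidery. Defant and Kravitz proved that their lengths are congruent to $4$ modulo $8$ and deduced that their areas are congruent to $1$ modulo $4$. Their proof of the length congruence is inductive, as is the shorter one found by Ren and Zhang. We give a direct counting proof: the corners of a loop come in four types, the four types occur equally often, and each type occurs an odd number of times.
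\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the Japanese embroidery technique called \emph{hitomezashi}, a thread runs along each line of a square grid, passing alternately above and below the cloth. The visible pieces of thread join up into curves of remarkably varied shapes. See Seaton and Hayes \cite{SeatonHayes} for the traditional designs, and the \emph{Numberphile} video \cite{Numberphile} for an informal introduction.

To make this precise, choose labels $\epsilon_i,\eta_j\in\{0,1\}$ for all $i,j\in\mathbb Z$. The corresponding \dfn{hitomezashi pattern} consists of the following unit segments, called \dfn{stitches}:
\begin{itemize}
\item the segment joining $(i,j)$ and $(i,j+1)$, whenever $j\equiv\epsilon_i\pmod 2$;
\item the segment joining $(i,j)$ and $(i+1,j)$, whenever $i\equiv\eta_j\pmod 2$.
\end{itemize}
A \dfn{hitomezashi loop} is a cycle $L$ of stitches. Its \dfn{length} is the number of its stitches, and its \dfn{area} is the area that it encloses.

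Pete \cite{Pete} studied these patterns under the name \emph{corner percolation}. He encoded loops by pairs of Dyck paths, and his encoding shows that their widths and heights are odd. Defant and Kravitz later found two subtler congruences, which are the subject of this note.

\begin{theorem}[{Defant--Kravitz \cite[Theorem~1.2]{DK}}]\label{thm:length}
If $L$ is a hitomezashi loop, then $\length(L)\equiv 4\pmod 8$.
\end{theorem}

\begin{theorem}[{Defant--Kravitz \cite[Theorem~1.3]{DK}}]\label{thm:area}
If $L$ is a hitomezashi loop, then $\area(L)\equiv 1\pmod 4$.
\end{theorem}

The difficulty lies in Theorem~\ref{thm:length}, from which Theorem~\ref{thm:area} follows quickly. The original proof cuts a strip out of the pattern, tracks how the loops split and merge, and inducts on width. The simplest previous proof that we know of is due to Ren and Zhang \cite{RZshort}. They establish a congruence for the lengths of \emph{excursions} into a half-plane, again by induction. Their inductive step uses a noncrossing argument to find the two possible orders in which an excursion can visit a vertical line, and it treats each order by a computation modulo $8$. A further argument of the same kind assembles excursions into a loop.

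Our proof replaces the induction by two short counts on the loop itself. It also explains what the quotient is when the length is divided by $8$.

Traverse $L$ counterclockwise, so that each of its stitches points north, south, east, or west. We call the lattice points on $L$ its \dfn{corners}; one vertical and one horizontal stitch meet at each of them. The \dfn{type} of a corner is $\NE$, $\NW$, $\SW$, or $\SE$, according to the directions of these two stitches. The order of the stitches is ignored, so a corner of type $\NE$ is either a left turn from east to north or a right turn from north to east.

\begin{theorem}\label{thm:corners}
For every hitomezashi loop $L$, there is an integer $k\geq 0$ such that $L$ makes exactly $k+1$ left turns and $k$ right turns of each of the four types. In particular, $\length(L)=8k+4$.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2, every node/.style={circle,draw,inner sep=0pt,minimum size=6.5mm,font=\tiny}]
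\foreach \n/\x/\y/\lab in {1/1/0/SE,4/3/1/SE,5/3/0/SE,9/5/2/NW,10/4/2/NW,11/4/3/NW,12/3/3/SW,13/3/2/SW,14/2/2/NW,15/2/3/NW,16/1/3/SW,17/1/2/SW,18/0/2/SW,19/0/1/SE,20/1/1/SE}
  {\node (c\n) at (\x,\y) {\lab};}
\foreach \n/\x/\y in {2/2/0,3/2/1,6/4/0,7/4/1,8/5/1}
  {\node[fill=red!25] (c\n) at (\x,\y) {NE};}
\foreach \n in {1,...,19}
  {\pgfmathtruncatemacro{\m}{\n+1}\draw[->,thick] (c\n)--(c\m);}
\draw[->,thick] (c20)--(c1);
\end{tikzpicture}
\caption{A hitomezashi loop with each corner labeled by its type.}\label{fig:types}
\end{figure}

\begin{example}
The loop in Figure~\ref{fig:types} has five corners of each type. Among the shaded corners, which have type $\NE$, three are left turns and two are right turns. Thus $k=2$, and the length is $20$. The area is $9$.
\end{example}

Two ingredients below come from \cite{DK}, and we prove both in full: the parity observation in Lemma~\ref{lem:parity}, which is also the starting point of \cite{RZshort}, and the passage from lengths to areas. Counting turns has precedents too. Ren and Zhang \cite[Section~4]{RZtorus} compare left and right turns to show that a toroidal pattern has an even number of contractible loops. Cipra, Dietz, and Winkler \cite{CDW} sort quarter-circle arcs into types while proving that the loops in a different model have lengths divisible by $4$. The step that appears to be new is Lemma~\ref{lem:equal}, which lets a count of turns determine the length modulo $8$.

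Section~\ref{sec:basic} records the basic facts that we need. In Section~\ref{sec:corners}, we carry out the two counts, and in Section~\ref{sec:length-area}, we deduce the three theorems. Section~\ref{sec:open} contains two questions.

\section{Basic properties}\label{sec:basic}

By definition, each lattice point lies on exactly one vertical stitch and exactly one horizontal stitch. Every connected component of a pattern is therefore a loop or a bi-infinite path. Moreover, a loop is a simple polygon that turns through a right angle after every stitch, and its length is its number of corners.

From now on, $L$ is a hitomezashi loop oriented counterclockwise. The signed exterior angles of a simple polygon sum to $2\pi$, so
\begin{equation}\label{eq:turns}
\#\{\text{left turns of }L\}-\#\{\text{right turns of }L\}=4.
\end{equation}

\begin{lemma}[{\cite[Lemma~2.3]{DK}}]\label{lem:parity}
Any two stitches of $L$ on the same grid line point in the same direction.
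\end{lemma}

\begin{proof}
Each step along $L$ changes the parity of $x+y$, and every second step is vertical. Hence $x+y$ has the same parity at the starting points of all vertical stitches of $L$. For those on the line $x=i$, this fixes the parity of $y$. That parity determines the direction, since a vertical stitch starting at $(i,y)$ points north exactly when $y\equiv\epsilon_i\pmod 2$. For horizontal lines, exchange the coordinates.
\end{proof}

\section{Counting corners}\label{sec:corners}

Let $n_T$ be the number of corners of $L$ of type $T$. Write $n_T=\ell_T+r_T$, where $\ell_T$ counts the left turns and $r_T$ counts the right turns.

\begin{lemma}[Equal frequencies]\label{lem:equal}
We have $n_{\NE}=n_{\NW}=n_{\SW}=n_{\SE}$.
\end{lemma}

\begin{proof}
Consider the corners on a vertical grid line $x=i$. Sending each one to its horizontal stitch gives a bijection with the stitches of $L$ that cross $x=i-\frac12$ or $x=i+\frac12$. Since $L$ is closed, it crosses each of these two lines as often eastward as westward. So half of the corners on $x=i$ have second letter $\mathrm E$, and half have second letter $\mathrm W$. By Lemma~\ref{lem:parity}, they all have the same first letter.

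Summing over the vertical lines with first letter $\mathrm N$ gives $n_{\NE}=n_{\NW}$, and summing over those with first letter $\mathrm S$ gives $n_{\SE}=n_{\SW}$. The same argument for horizontal lines gives $n_{\NE}=n_{\SE}$.
\end{proof}

The second count holds for any simple polygon with horizontal and vertical sides. It says that the direction of travel, which makes one full revolution, sweeps through each quadrant once more forward than backward.

\begin{lemma}[One extra left turn]\label{lem:odd}
For each type $T$, we have $\ell_T-r_T=1$.
\end{lemma}

\begin{proof}
A northward stitch begins at a left turn of type $\NE$ or a right turn of type $\NW$, and it ends at a left turn of type $\NW$ or a right turn of type $\NE$. Counting northward stitches by their beginnings and by their ends gives $\ell_{\NE}+r_{\NW}=\ell_{\NW}+r_{\NE}$. Together with the same counts for westward and southward stitches, this yields
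\[
\ell_{\NE}-r_{\NE}=\ell_{\NW}-r_{\NW}=\ell_{\SW}-r_{\SW}=\ell_{\SE}-r_{\SE}.
\]
These four equal numbers have sum $4$ by \eqref{eq:turns}.
\end{proof}

\section{Lengths and areas}\label{sec:length-area}

\begin{proof}[Proof of Theorems~\ref{thm:length} and~\ref{thm:corners}]
Lemma~\ref{lem:odd} gives $n_T=2r_T+1$ for each type $T$. By Lemma~\ref{lem:equal}, the four numbers $r_T$ therefore have a common value $k$. Then $\ell_T=k+1$ for each $T$, and
\[
\length(L)=n_{\NE}+n_{\NW}+n_{\SW}+n_{\SE}=4(2k+1)=8k+4.\qedhere
\]
\end{proof}

For areas, we follow \cite{DK} in using Pick's theorem \cite{Pick}: a simple lattice polygon with $I$ lattice points in its interior and $B$ on its boundary has area $I+B/2-1$.

\begin{proof}[Proof of Theorem~\ref{thm:area}]
The component of the pattern through a lattice point strictly inside $L$ cannot meet $L$. It is therefore bounded, so it is a loop inside $L$. Hence $I$ is a sum of lengths of loops, and Theorem~\ref{thm:length} shows that $4$ divides $I$. Since $B=8k+4$, we obtain $\area(L)=I+4k+1\equiv 1\pmod 4$.
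\end{proof}

The proofs are now complete. The following remarks apply the same counts in two other settings.

\begin{remark}
For the length congruence, Lemma~\ref{lem:parity} is needed only on vertical lines. Indeed, a closed path has equally many northward and southward steps, so $n_{\NE}+n_{\NW}=n_{\SE}+n_{\SW}$, and this identity can replace the last sentence of the proof of Lemma~\ref{lem:equal}. Thus Theorem~\ref{thm:corners} holds for every simple closed lattice path that turns after each unit step and travels along each vertical line in at most one direction.

The area congruence fails in this generality. The polyomino whose successive rows occupy the intervals $[0,1]$, $[-1,2]$, $[-2,1]$, $[-1,2]$, $[0,1]$ is bounded by such a path. Its perimeter is $20$, but its area is $11$.
\end{remark}

\begin{remark}
In the toroidal patterns of Ren and Zhang \cite{RZtorus}, each grid line of $\mathbb Z/M\mathbb Z\times\mathbb Z/N\mathbb Z$ is given a direction, and a loop is a circuit that follows these directions and turns after every step. Let $\kappa$ be the number of northward lines minus the number of southward lines, and let $L$ be a loop with total displacement $(\lambda M,\mu N)\neq(0,0)$. Such a loop makes equally many left and right turns \cite[Section~4]{RZtorus}. The proof of Lemma~\ref{lem:odd} now gives $\ell_T=r_T$, so $n_{\SW}$ is even.

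At each turn of $L$, let $a,b\in\{\pm1\}$ record the vertical and horizontal directions, with north and east positive. Counting crossings as in Lemma~\ref{lem:equal}, we find that $b$ sums to $2\lambda$ on each vertical line and that $a$ sums to $2\mu$ on each horizontal line. Since $a$ is constant on vertical lines, summing over all turns gives
\[
4n_{\SW}=\sum(1-a)(1-b)=\length(L)-2\mu N-2\lambda M+2\lambda\kappa.
\]
Hence $\length(L)\equiv 2(\lambda M+\mu N-\lambda\kappa)\pmod 8$. This recovers \cite[Theorem~2(3)]{RZtorus}, which was originally proved by an additional induction on excursions.
\end{remark}

\section{Open problems}\label{sec:open}

\subsection{Enumeration by length}
Defant and Kravitz \cite[Section~7.2]{DK} propose counting hitomezashi loops by length. By Theorem~\ref{thm:corners}, this amounts to counting them by the number of right turns of a single type. Does this statistic, combined with Pete's encoding, lead to a useful recurrence?

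\subsection{Other grids}
Defant, Kravitz, and Tenner \cite{DKT} study patterns whose stitches need not be parallel to the coordinate axes. The principle behind Lemma~\ref{lem:odd} applies to any simple polygon, whereas the proof of Lemma~\ref{lem:equal} uses the square grid. Which of these more general patterns satisfy an analogue of Lemma~\ref{lem:equal}?

\begin{thebibliography}{9}

\bibitem{CDW}
B. Cipra, D. Dietz, and P. Winkler, Exploration of another Sol Lewitt puzzle from Barry Cipra. arXiv:1908.05718 (2019).

\bibitem{DK}
C. Defant and N. Kravitz, Loops and regions in hitomezashi patterns. \emph{Discrete Math.} \textbf{347} (2024). arXiv:2201.03461.

\bibitem{DKT}
C. Defant, N. Kravitz, and B. E. Tenner, Extensions of hitomezashi patterns. arXiv:2208.14428 (2022).

\bibitem{Numberphile}
B. Haran and A. MacDonald, Hitomezashi stitch patterns. \emph{Numberphile} video (2021).

\bibitem{Pete}
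G. Pete, Corner percolation on $\mathbb Z^2$ and the square root of $17$. \emph{Ann. Probab.} \textbf{36} (2008), 1711--1747.

\bibitem{Pick}
G. Pick, Geometrisches zur Zahlenlehre. \emph{Sitzungsber. Lotos (Prague)} \textbf{19} (1899), 311--319.

\bibitem{RZshort}
Q. Ren and S. Zhang, A short proof to Defant and Kravitz's theorem on the length of hitomezashi loops. arXiv:2304.02206 (2023).

\bibitem{RZtorus}
Q. Ren and S. Zhang, Toroidal hitomezashi patterns. arXiv:2309.02741 (2023).

\bibitem{SeatonHayes}
K. A. Seaton and C. Hayes, Mathematical specification of hitomezashi designs. arXiv:2208.12580 (2022).

\end{thebibliography}

\end{document}
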